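\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}


\begin{document}

\title[A short proof for one copy of a pattern]{Permutations with exactly one copy of $321\ominus\rho$: a short proof of the B\'ona--Burstein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\'ona and Burstein that, for every pattern $\rho$, the permutations of length $n$ with a unique copy of $321\ominus\rho$ can be injected into the permutations of length $n+2$ with no copy of $321\ominus\rho$, and into those with no copy of $231\ominus\rho$. We destroy the copy by splitting one entry in two, and we record where this happened by shifting left-to-right maxima. The same shift yields a self-contained proof that the associated generating function is not rational.
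\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \emph{copy} of a pattern $q$ in a permutation $p$ is a subsequence of $p$ whose entries are in the same relative order as those of $q$. If there is none, then $p$ \emph{avoids} $q$. For instance, $532$ is the only copy of $321$ in $15324$. We write $\mathfrak{S}_n(q)$ and $\mathfrak{S}_n(q,1)$ for the sets of permutations of length $n$ with no copy and with exactly one copy of $q$, and $S_n(q)$ and $S_n(q,1)$ for their sizes.

An entry $x$ \emph{dominates} an entry $y$ if $x$ is larger than $y$ and lies to its left. This relation is transitive. An entry dominates a subsequence if it dominates each of its entries, and it is a \emph{left-to-right maximum} if no entry dominates it. The \emph{skew sum} $\sigma\ominus\rho$ consists of a copy of $\sigma$ followed by a copy of $\rho$ on smaller values. In the \emph{direct sum} $\sigma\oplus\rho$, the copy of $\rho$ is on larger values instead.

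Noonan \cite{noonan} found that $S_n(321,1)=\frac{3}{n}\binom{2n}{n+3}$. Callan \cite{callan}, Burstein \cite{burstein} and Zeilberger \cite{zeilberger} gave combinatorial proofs, which reduce the problem to counting $321$-avoiding permutations. For longer patterns, B\'ona and Burstein \cite[Theorems 3.1 and 4.1]{bb} proved that for every pattern $\rho$, possibly empty, there is an injection
\begin{equation} \label{eq:bb}
\mathfrak{S}_n(321\ominus\rho,1)\longrightarrow \mathfrak{S}_{n+2}(231\ominus\rho).
\end{equation}
Taking $\rho$ decreasing covers all the monotone patterns $k\cdots21$ with $k\ge3$. By a classical Wilf-equivalence \cite{west,babson}, the target may be replaced by $\mathfrak{S}_{n+2}(321\ominus\rho)$. They deduced that the generating function of the numbers $S_n(321\ominus\rho,1)$ is never rational, and that it is not algebraic for monotone patterns of even length.

Their proof of \eqref{eq:bb} starts with the pattern $321$. It cuts the permutation into two $321$-avoiding pieces, applies the Simion--Schmidt bijection \cite{simion} to each, and locates the right-to-left minima of the result. This construction is then carried out inside the subsequence of entries that dominate a copy of $\rho$, and one must check that the subsequence can still be recognized after all the insertions and rearrangements. Waite \cite{waite} follows the same plan in his extension to any fixed number of copies.

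In this paper, we reach $\mathfrak{S}_{n+2}(321\ominus\rho)$ directly, by the two rewriting rules \eqref{eq:f} and \eqref{eq:g} of Sections \ref{sec:split} and \ref{sec:shift}. Both act on the whole permutation, and once the unique copy has been located, neither depends on $\rho$. So there is no base case to lift, and no use for the Simion--Schmidt bijection. To obtain the form \eqref{eq:bb} as well, we need one direction of the classical Wilf-equivalence, whose short proof we include in Section \ref{sec:exchange}. In Sections \ref{sec:nonrat} and \ref{sec:nonalg}, we recover the two results on generating functions. The only theorem we quote is Regev's asymptotic formula, and it is used in the last section alone.

\section{An injection into marked permutations} \label{sec:split}

From now on, let $k\geq3$, let $\rho$ be any pattern of length $k-3$, and set
\[
\tau=1\ominus\rho,\qquad q=321\ominus\rho=21\ominus\tau .
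\]
A \emph{marked permutation} is a pair $(w,b)$, where $b$ is an entry of the permutation $w$ that is dominated by exactly one entry. Let $\mathfrak{M}_n(q)$ be the set of marked permutations $(w,b)$ with $w\in\mathfrak{S}_n(q)$.

Let $p\in\mathfrak{S}_n(q,1)$, and let $c\,b\,a\,R$ be its copy of $q$, where $R$ is a copy of $\rho$. Put $b^+=b+\frac12$, and make the replacement
\begin{equation} \label{eq:f}
p=U\ b\ V\ a\ W\quad\longmapsto\quad w=U\ a\ b\ V\ b^+\ W,
\end{equation}
where $U$, $V$ and $W$ are strings of entries. Relabel the entries of $w$ by $1,\dots,n+1$, keeping their relative order, and set $f(p)=(w,b)$. The idea of doubling $b$ and moving $a$ forward is adapted from the decomposition used for the pattern $321$ in \cite{callan,burstein,zeilberger,bb}.

\begin{example} \label{ex:f}
The only copy of $4321$ in $p=651739248$ is $6532$, so $b=5$ and $a=3$. Rule \eqref{eq:f} gives $6\ 3\ 5\ 1\ 7\ 5^+\ 9\ 2\ 4\ 8$. Relabeling and underlining the marked entry, we get
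\[
f(p)=7\ 3\ \underline{5}\ 1\ 8\ 6\ 10\ 2\ 4\ 9 .
\]
\end{example}

\begin{proposition} \label{prop:f}
The map $f$ is an injection from $\mathfrak{S}_n(q,1)$ to $\mathfrak{M}_{n+1}(q)$.
\end{proposition}

\begin{proof}
We work with $w$ before relabeling. Any entry of $U$ larger than $b$ forms a copy of $q$ with $b\,a\,R$ in $p$, so $c$ is the only entry that dominates $b$ in $w$. Given $(w,b)$, we can undo \eqref{eq:f}, since $a$ is the entry just before $b$, and $b^+$ is the next value above $b$.

It remains to show that $w$ avoids $q$. Call $a$, $b$ and $b^+$ \emph{special}. They increase from left to right in $w$, so none of them dominates another. We make two observations.
\begin{enumerate}
\item[(i)] \emph{The entries that dominate a special entry in $w$ are in increasing order.} They lie in $U$ or $V$ and exceed $a$. So two of them in decreasing order, followed by $a\,R$, would be a copy of $q$ in $p$ that does not use $b$.
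\item[(ii)] \emph{An entry dominated by a special entry in $w$ is dominated by $b$ in $p$.} Indeed, it lies in $V$ or $W$ and is less than $b$.
\end{enumerate}
Suppose that $x\,y\,T$ is a copy of $q$ in $w$, where $T$ is a copy of $\tau$. By (i), no entry of $T$ is special. If neither $x$ nor $y$ is special, then $x\,y\,T$ is a copy of $q$ in $p$. Otherwise, $c\,b\,T$ is a copy of $q$ in $p$, by (ii). In both cases $p$ has a copy of $q$ that does not use $a$, a contradiction.
\end{proof}

\section{An injection that erases the mark} \label{sec:shift}

Let $(w,b)\in\mathfrak{M}_n(q)$. Let $m_1<\dots<m_t$, with $t\ge0$, be those left-to-right maxima of $w$ that lie to the right of $b$, and put $m_{t+1}=n+1$. We define $g(w,b)$ by shifting these entries to the left:
\begin{equation} \label{eq:g}
\begin{aligned}
w&=U\ b\ W_0\ m_1\ W_1\ m_2\ \cdots\ W_{t-1}\ m_t\ W_t,\\
g(w,b)&=U\ b\ m_1\ W_0\ m_2\ W_1\ \cdots\ m_t\ W_{t-1}\ m_{t+1}\ W_t .
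\end{aligned}
\end{equation}
Here $U$ is the string of entries before $b$, and the strings $W_i$ may be empty.

This shift is one pass of bubble sort, run backwards on the entries after $b$ once $n+1$ has been appended. Two known properties of such a pass lie behind the next proof. It lowers each nonzero term of the inversion table by one \cite[Section 5.2.2]{knuth}, and it preserves the order of the entries that are not left-to-right maxima \cite{albert}.

\begin{example} \label{ex:g}
For the marked permutation of Example \ref{ex:f}, we have $(m_1,m_2,m_3)=(8,10,11)$, so
\[
g(f(p))=7\ 3\ 5\ \mathbf{8}\ 1\ \mathbf{10}\ 6\ \mathbf{11}\ 2\ 4\ 9 .
\]
The last entry that is dominated exactly once is $5$, which is the entry that was marked.
\end{example}

\begin{proposition} \label{prop:g}
The map $g$ is an injection from $\mathfrak{M}_n(q)$ to $\mathfrak{S}_{n+1}(q)$.
\end{proposition}

\begin{proof}
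Let $m_0$ be the largest entry of $U$. Then $b<m_0<m_1<\dots<m_{t+1}$, and all entries of $W_i$ are less than $m_i$. Hence, in $g(w,b)$, the entries $m_1,\dots,m_{t+1}$ are left-to-right maxima, while each entry of $W_i$ is dominated by both $m_i$ and $m_{i+1}$. So $b$ is the last entry of $g(w,b)$ that is dominated exactly once, and $m_1,\dots,m_{t+1}$ are precisely the left-to-right maxima that follow it. We can therefore undo \eqref{eq:g}, and $g$ is injective.

Suppose that $x\,y\,T$ is a copy of $q$ in $g(w,b)$. All entries of $y\,T$ are dominated, so none of them is an $m_i$, and $y\,T$ is a subsequence of $w$. Moreover, $y$ is dominated in $w$ too: by $x$ if $y$ lies in $U\,b$, and by $m_i$ if $y$ lies in $W_i$. This gives a copy of $q$ in $w$, a contradiction.
\end{proof}

Propositions \ref{prop:f} and \ref{prop:g} together prove the first form of the B\'ona--Burstein theorem.

\begin{theorem} \label{thm:main}
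For every pattern $\rho$ and every $n$, the map $g\circ f$ is an injection
\[
\mathfrak{S}_n(321\ominus\rho,1)\longrightarrow\mathfrak{S}_{n+2}(321\ominus\rho).
\]
\end{theorem}

\section{The case of the target pattern $231\ominus\rho$} \label{sec:exchange}

Note that $231\ominus\rho=12\ominus\tau$. The equality $S_n(21\ominus\tau)=S_n(12\ominus\tau)$ is due to West \cite{west}; see also \cite{babson}. We only need an injection, and we obtain it by the method of repeated exchanges of Backelin, West and Xin \cite{bwx}.

Let $v\in\mathfrak{S}_n(21\ominus\tau)$. As long as the permutation has a copy of $12\ominus\tau$, take the copy whose positions are lexicographically first, and exchange its first two entries. Each exchange makes the permutation lexicographically larger, so we arrive at a permutation $h(v)\in\mathfrak{S}_n(12\ominus\tau)$.

\begin{proposition} \label{prop:h}
The map $h$ is an injection from $\mathfrak{S}_n(21\ominus\tau)$ to $\mathfrak{S}_n(12\ominus\tau)$.
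\end{proposition}

\begin{proof}
Call an entry \emph{high} if it dominates a copy of $\tau$. Suppose that we exchange two entries $x$ and $y$ that dominate the same copy $T$ of $\tau$. Both still dominate $T$ afterwards. Any other high entry dominates a copy of $\tau$ that uses neither $x$ nor $y$, because an entry that dominates $x$ or $y$ dominates $T$. So all high entries stay high. The same argument applies to the reverse exchange, so no other entry becomes high.

Thus $v$ and $h(v)$ have the same high entries, and no other entry has moved. The high entries of $v$ are in increasing order, since $v$ avoids $21\ominus\tau$. So we recover $v$ by sorting the high entries of $h(v)$.
\end{proof}

Composing $h$ with the map of Theorem \ref{thm:main}, we get the theorem in the form \eqref{eq:bb}.

\begin{theorem} \label{thm:bb}
For every pattern $\rho$ and every $n$, the map $h\circ g\circ f$ is an injection
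\[
\mathfrak{S}_n(321\ominus\rho,1)\longrightarrow\mathfrak{S}_{n+2}(231\ominus\rho).
\]
In particular, $\mathfrak{S}_n(k\cdots21,1)$ injects into $\mathfrak{S}_{n+2}((k-1)\,k\,(k-2)\cdots1)$ for all $k\ge3$.
\end{theorem}

\begin{example}
In Example \ref{ex:g}, we have $\tau=21$, and the high entries are $7$, $8$ and $10$. All three dominate the subsequence $6\,2$, so they end up in decreasing order, and
\[
h(g(f(p)))=10\ 3\ 5\ 8\ 1\ 7\ 6\ 11\ 2\ 4\ 9\in\mathfrak{S}_{11}(3421).
\]
\end{example}

\section{Nonrationality} \label{sec:nonrat}

Let $A_q(z)=\sum_{n\ge0}S_n(q)z^n$ and $B_q(z)=\sum_{n\ge0}S_n(q,1)z^n$. The first entry of $q$ dominates all the others, so any copy of $q$ in a direct sum lies within one summand. In particular, if $\sigma$ avoids $q$, then $\sigma\oplus q$ has exactly one copy of $q$. Together with Theorem \ref{thm:main}, this gives
\begin{equation} \label{eq:sandwich}
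S_{n-k}(q)\le S_n(q,1)\le S_{n+2}(q)\qquad(n\ge k).
\end{equation}

As in \cite{bb}, we will show that $B_q$ is bounded on its disk of convergence. There, this is derived from results of B\'ona \cite{bona} on skew blocks. Here it follows from Proposition \ref{prop:g}, by way of a quadratic inequality for $A_q$. An inequality of the same type appears in \cite[Section 6]{bona1324}.

\begin{theorem}[\cite{bb}] \label{thm:nonrat}
For every pattern $q=321\ominus\rho$, the series $B_q(z)$ is not rational.
\end{theorem}

\begin{proof}
If $\sigma$ and $\sigma'$ avoid $q$, then so does $\sigma\oplus21\oplus\sigma'$. Mark the smaller entry of the middle summand. The resulting marked permutation determines $\sigma$ and $\sigma'$, so Proposition \ref{prop:g} shows that
\begin{equation} \label{eq:quad}
z^3A_q(z)^2\le A_q(z)
\end{equation}
coefficientwise.

By \eqref{eq:sandwich}, the series $A_q$ and $B_q$ have a common radius of convergence $r$, and $r\le1$ since $S_n(q)\ge1$. If $B_q$ were rational, then $r$ would be positive, and $B_q$ would have a pole of modulus $r$. However, Theorem \ref{thm:main} and \eqref{eq:quad} give
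\[
|B_q(z)|\le|z|^{-2}A_q(|z|)\le|z|^{-5}\qquad(0<|z|<r),
\]
so there is no such pole.
\end{proof}

\section{Nonalgebraicity for monotone patterns} \label{sec:nonalg}

For monotone patterns, the order of magnitude of both bounds in \eqref{eq:sandwich} is known.

\begin{theorem}[Regev \cite{regev}] \label{thm:regev}
Let $k\ge2$ and $d=k(k-2)/2$. Then $S_n(k\cdots21)\sim\gamma_k\,(k-1)^{2n}n^{-d}$ as $n\to\infty$, for some constant $\gamma_k>0$.
\end{theorem}

It follows that $S_n(k\cdots21,1)$ has order $(k-1)^{2n}n^{-d}$ as well. A lemma of Bostan, given in \cite{bb}, says that such growth rules out algebraicity when $d>1$ is an integer. We argue this directly.

\begin{theorem}[\cite{bb}] \label{thm:nonalg}
If $k\ge4$ is even and $q=k\cdots21$, then $B_q(z)$ is not algebraic.
\end{theorem}

\begin{proof}
Suppose that it is. Since $d$ is a positive integer, and algebraic series are closed under rescaling $z$ and under the operator $F(z)\mapsto zF'(z)$, the series
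\[
G(z)=\sum_{n\ge k}n^{d-1}(k-1)^{-2n}S_n(q,1)\,z^n
\]
is algebraic too. So $P(z,G(z))=0$ for some polynomial $P(z,y)$ that is not divisible by $1-z$.

By \eqref{eq:sandwich} and Theorem \ref{thm:regev}, for $n\ge k$ the coefficient of $z^n$ in $G$ lies between two positive constant multiples of $1/n$. Hence, as $x$ increases to $1$, we have $G(x)\to\infty$ and $G(x)=O\bigl(\log\frac1{1-x}\bigr)$. If $D$ is the degree of $P$ in $y$, then
\[
P(1,G(x))=P(1,G(x))-P(x,G(x))=O\bigl((1-x)\,G(x)^D\bigr)\longrightarrow0 .
\]
This is impossible, because the nonzero polynomial $P(1,y)$ stays away from $0$ as $y\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{albert} M. H. Albert, M. D. Atkinson, M. Bouvel, A. Claesson and M. Dukes, On the inverse image of pattern classes under bubble sort, \emph{J. Comb.} \textbf{2} (2011), 231--243.

\bibitem{babson} E. Babson and J. West, The permutations $123p_4\ldots p_m$ and $321p_4\ldots p_m$ are Wilf-equivalent, \emph{Graphs Combin.} \textbf{16} (2000), 373--380.

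\bibitem{bwx} J. Backelin, J. West and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} \textbf{38} (2007), 133--148.

\bibitem{bona} M. B\'ona, Supercritical sequences, and the nonrationality of most principal permutation classes, \emph{European J. Combin.} \textbf{83} (2020), 103020.

\bibitem{bona1324} M. B\'ona, Skew blocks and the generating function for $1324$-avoiding permutations, preprint, 2026, arXiv:2612.26975.

\bibitem{bb} M. B\'ona and A. Burstein, Permutations with exactly one copy of a monotone pattern of length $k$, and a generalization, \emph{Ann. Comb.} \textbf{26} (2022), 393--404; arXiv:2101.00332.

\bibitem{burstein} A. Burstein, A short proof for the number of permutations containing pattern 321 exactly once, \emph{Electron. J. Combin.} \textbf{18}(2) (2011), \#P21.

\bibitem{callan} D. Callan, A recursive bijective approach to counting permutations containing 3-letter patterns, preprint, 2002, arXiv:math/0211380.

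\bibitem{knuth} D. E. Knuth, \emph{The Art of Computer Programming, Vol. 3: Sorting and Searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem{noonan} J. Noonan, The number of permutations containing exactly one increasing subsequence of length three, \emph{Discrete Math.} \textbf{152} (1996), 307--313.

\bibitem{regev} A. Regev, Asymptotic values for degrees associated with strips of Young diagrams, \emph{Adv. Math.} \textbf{41} (1981), 115--136.

\bibitem{simion} R. Simion and F. W. Schmidt, Restricted permutations, \emph{European J. Combin.} \textbf{6} (1985), 383--406.

\bibitem{waite} M. Waite, Permutations with a fixed number of occurrences of a monotone pattern, preprint, 2025, arXiv:2506.05712.

\bibitem{west} J. West, \emph{Permutations with forbidden subsequences, and stack-sortable permutations}, Ph.D. thesis, Massachusetts Institute of Technology, 1990.

\bibitem{zeilberger} D. Zeilberger, Alexander Burstein's lovely combinatorial proof of John Noonan's beautiful formula that the number of $n$-permutations that contain the pattern 321 exactly once equals $(3/n)(2n)!/((n-3)!(n+3)!)$, 2011, arXiv:1110.4379.

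\end{thebibliography}

\end{document}
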